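\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{On superspecial curves of genus four, and a related Schottky relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth superspecial curve of genus four exists in every characteristic $p>7$ with $p\not\equiv157,397,493,733\pmod{840}$, and in all but finitely many characteristics $p\equiv\pm1\pmod9$. This answers the genus four case of a question of Ekedahl for a set of primes of density $71/72$. The remaining primes are left open. Along the way, we solve the Schottky problem for four elliptic curves glued along their $3$-torsion by the tetracode: the result lies in the closure of the Jacobian locus exactly when the four corresponding points of the modular curve $X(3)$ are equianharmonic.
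\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$ of characteristic $p>0$. The curve is \emph{superspecial} if its Jacobian is isomorphic to a product of supersingular elliptic curves. Principally polarized superspecial abelian varieties exist for all $g$ and $p$, and they form the zero-dimensional Ekedahl--Oort stratum of $\mathcal A_g$. It is much harder to decide whether one of them is a Jacobian.

For $g\leq3$, every indecomposable principally polarized abelian variety is a Jacobian, and superspecial curves exist for all $p\geq5$ \cite{Deu,IKO,Oort91}. Ekedahl \cite{Eke} proved that a superspecial curve has $2g\leq p^2-p$, and asked about existence in genus $4$ and $5$ when $p\geq5$. In genus $4$ the Jacobians form a hypersurface in $\mathcal A_4$, and no dimension count forces it to meet a given finite set. Indeed, Kudo and Harashita \cite{KH} showed that there is no superspecial curve of genus $4$ in characteristic $7$.

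Computations suggest that $7$ is the only exception. Existence was verified for $7<p<20000$ by Kudo, Harashita and Howe \cite{KHH}, and for $7<p<10^6$ by Ohashi \cite{Oha}. It is also known for $p\equiv5\pmod6$ \cite{Kudo,KHH}, and for $p\equiv9\pmod{10}$ and $p\equiv9,15\pmod{16}$ \cite{Val}. These congruence classes together have density $23/32$.

Our main result, Theorem~\ref{thm:main}, gives existence for every $p>7$ outside four of the $192$ invertible classes modulo $840$. It also covers one third of the primes in those four classes. We do not settle the question for all primes: a set of density $1/72$ remains.

The proof combines several sources of superspecial curves. Section~\ref{sec:herm} records three quotients of the Hermitian curve. Such quotients are a standard tool (see \cite{GSX}), and we claim no novelty for them. In Section~\ref{sec:Q8} we turn to hyperelliptic curves with an action of the quaternion group, which form one of the special families of \cite{FGP}. Taniguchi, Ohashi and Takagi \cite{TOT} conjectured a formula for the number of superspecial members of this family. We prove that such members exist whenever $p\equiv\pm1\pmod8$ and $p>7$, by a parity argument borrowed from Mumford's work on theta characteristics \cite{MumTheta}.

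In Sections~\ref{sec:40} and~\ref{sec:35} we construct two curves in characteristic zero whose Jacobians split into elliptic curves with complex multiplication. The first is given by equations, and involves $\Q(\sqrt{-2})$ and $\Q(\sqrt{-10})$. It is a double cover of a genus two curve, a class studied by Bruin and Kulkarni \cite{BK}. The second involves $\Q(\sqrt{-35})$, and we find it through the Schottky form. This form was evaluated algorithmically on products of elliptic curves in \cite{KNRR}. We determine it in closed form on a four-dimensional family (Theorem~\ref{thm:schottky}).

Finally, Section~\ref{sec:mumford} treats a Shimura curve of Mumford type that Bouchet, Hanselman, Pieper and Schiavone \cite{BHPS} discovered in the Torelli locus. We locate its superspecial points using Katz's formula for the $p$-curvature. The cases are assembled in Section~\ref{sec:main}.

\section{Preliminaries}

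From now on $p$ is odd. Curves are smooth, projective and connected.

\subsection{The Cartier operator}
The \emph{$a$-number} $a(C)$ is the dimension of the kernel of the Cartier operator on $H^0(C,\Omega^1)$. The curve $C$ is superspecial if and only if $a(C)=g$ \cite{Nyg,Oort75}. The Cartier operator commutes with pullback along separable maps, and such pullback is injective. This gives the following.

\begin{lemma}\label{lem:pullback}
Let $C$ be a curve over $k$.
\begin{enumerate}
\item If there is a separable surjection from a superspecial curve to $C$, then $C$ is superspecial.
\item If $H^0(C,\Omega^1)$ is spanned by pullbacks of regular differentials on supersingular elliptic curves, then $C$ is superspecial.
\end{enumerate}
\end{lemma}

We also use Deuring's criterion \cite{Deu}: an elliptic curve with complex multiplication by an order in $K$ has supersingular reduction at the places above any prime that is inert in $K$.

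\subsection{The two filtrations}\label{sec:filtrations}
Let $\mathcal A\to S$ be a principally polarized abelian scheme of relative dimension $g$, with $S$ smooth of dimension one over $k$. The bundle $H=H^1_{\mathrm{dR}}(\mathcal A/S)$ has two Lagrangian subbundles, the Hodge bundle $\Fil$ and the conjugate bundle $N$. If $F$ is the absolute Frobenius of $S$, then
\[
N\cong F^*(H/\Fil),\qquad H/N\cong F^*\Fil,\qquad a(\mathcal A_s)=\dim(\Fil_s\cap N_s).
\]
By Katz \cite[Theorem 3.2]{Katz}, the $p$-curvature of the Gauss--Manin connection kills $N$ and takes values in $N\otimes F^*\Omega^1_S$. Up to sign, the induced map $H/N\to N\otimes F^*\Omega^1_S$ is the Frobenius pullback of the Kodaira--Spencer map.

\section{Quotients of the Hermitian curve}\label{sec:herm}

The Hermitian curve has the two models $v^{p+1}=u^p+u$ and $X^{p+1}+Y^{p+1}+Z^{p+1}=0$. It is superspecial \cite{Eke}.

\begin{proposition}\label{prop:herm}
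There is a superspecial curve of genus $4$ over $k$ if $p\equiv5\pmod6$, or $p\equiv19\pmod{24}$, or $p\equiv13\pmod{14}$.
\end{proposition}

\begin{proof}
In each case we apply Lemma~\ref{lem:pullback}(1). If $6\mid p+1$, the Hermitian curve covers the Fermat sextic separably. The latter covers the genus $4$ curve $y^3=x^6+1$.

Let $p\equiv19\pmod{24}$. The functions $x=u^{(p-1)/6}$ and $w=v^{(p+1)/4}u^{(p-3)/8}$ satisfy $w^4=x^3(x^6+1)$. Then $z=x+x^{-1}$ and $y=w(x+1)/x^2$ satisfy
\[
y^4=z(z^2-3)(z+2)^2,
\]
and $dz\neq0$. This cyclic cover of the $z$-line has four branch points of index $4$ and one of index $2$. Its genus is therefore $4$.

If $14\mid p+1$, the Hermitian curve covers the Fermat curve of degree $14$, which has genus $78$. Let $G$ be the group of order $21$ generated by the cyclic shift of coordinates and $\diag(\zeta,\zeta^2,\zeta^4)$, where $\zeta$ has order $7$. The elements of order $7$ have no fixed point on the curve. The shift fixes exactly the two points $(1:\omega:\omega^2)$ with $\omega$ of order $3$, so each of the $14$ elements of order $3$ has two fixed points. The genus $g$ of the quotient by $G$ satisfies $154=21(2g-2)+28$. Hence $g=4$.
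\end{proof}

\section{Curves with quaternionic symmetry}\label{sec:Q8}

For $t\neq\pm1$, consider the genus $4$ curve
\[
C_t:\quad y^2=f_t(x)=x(x^4-1)(x^4+2tx^2+1).
\]
Fix $i\in k$ with $i^2=-1$. The automorphisms $\alpha(x,y)=(-x,iy)$ and $\beta(x,y)=(1/x,iy/x^5)$ generate a quaternion group whose center is generated by the hyperelliptic involution. We first show that this restricts how the $a$-number can jump.

\begin{lemma}\label{lem:parity}
The class of $a(C_t)$ modulo $4$ does not depend on $t$.
\end{lemma}

\begin{proof}
On the de Rham bundle $H$ of the family, $\alpha$ and $\beta$ preserve the symplectic form, and they satisfy $\alpha^2=\beta^2=-1$ and $\alpha\beta=-\beta\alpha$. The two eigenbundles $H_{\pm i}$ of $\alpha$ are thus dual to each other and are exchanged by $\beta$. So $(u,v)\mapsto\langle u,\beta v\rangle$ is a nondegenerate form on the rank $4$ bundle $H_i$. It is symmetric, because
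\[
\langle u,\beta v\rangle=\langle\beta u,-v\rangle=\langle v,\beta u\rangle.
\]

The bundles $\Fil$ and $N$ are Lagrangian and stable under $\alpha$ and $\beta$. Hence $\Fil\cap H_i$ and $N\cap H_i$ are maximal isotropic subbundles of $H_i$, and their fibers at $t$ meet in dimension $a(C_t)/2$. For two maximal isotropic subbundles of a nondegenerate quadratic bundle of even rank, the parity of this dimension is locally constant \cite{MumTheta}.
\end{proof}

Put $m=(p-1)/2$ and write $f_t^m=\sum c_rx^r$. The matrix $(c_{rp-s})_{1\leq r,s\leq4}$ has corank $a(C_t)$. Let $\Delta\in k[t]$ be its determinant.

\begin{lemma}\label{lem:det}
Suppose that $p\equiv\pm1\pmod8$ and $p>7$. Then $\Delta$ is nonzero and has a root different from $\pm1$.
\end{lemma}

\begin{proof}
We have $c_r=0$ unless $r\equiv m\pmod2$, and $c_{10m-r}=(-1)^mc_r$. As observed in \cite{TOT}, the matrix therefore consists of two $2\times2$ blocks that agree up to sign and order. Set $n=\lfloor m/2\rfloor$, and let $b_r=c_{m+2r}$ be the coefficient of $u^r$ in $(u^2-1)^m(u^2+2tu+1)^m$. Then
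\[
\Delta=\pm(b_nb_{n+2m}-b_{n-1}b_{n+2m+1})^2.
\]
Each $b_r$ has degree at most $\min(r,m)$ in $t$. The coefficient of $t^n$ in $b_n$ is $\pm2^n\binom mn\neq0$. Since $p\equiv\pm1\pmod8$, the integer $n+m$ is even, and the coefficient of $t^m$ in $b_{n+2m}$ is $\pm2^m\binom m{(n+m)/2}\neq0$. Thus $\Delta$ has degree exactly $2(m+n)$.

Now regard $\Delta$ as a form of degree $4m$ on the pencil of binary forms
\[
f=XZ(X^2+Z^2)(X^2-Z^2)\bigl(t_0(X^4+Z^4)+2t_1X^2Z^2\bigr),\qquad t=t_1/t_0.
\]
It vanishes to order $2(m-n)$ at $t=\infty$. The matrix $(c_{rp-s})$ represents the map $\xi\mapsto f^m\xi^p$ on $H^1(\PP^1,\mathcal O(-5))$. So a linear substitution in $X,Z$ multiplies its determinant by a nonzero constant independent of $f$.

The substitutions $(iX,Z)$ and $(X+Z,X-Z)$ generate a group that permutes $XZ$, $X^2+Z^2$ and $X^2-Z^2$ transitively, up to scalars. The squares of these quadrics are the quartic factors of $f$ at $t=\infty,1,-1$. The group therefore preserves the pencil and permutes these three members transitively. It follows that $\Delta$ vanishes to order $2(m-n)$ at each of them.

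The number of other zeros, with multiplicity, is $4m-6(m-n)$. This equals $m$ if $m$ is even and $m-3$ if $m$ is odd. It is positive for $p>7$.
\end{proof}

\begin{proposition}\label{prop:Q8}
If $p\equiv\pm1\pmod8$ and $p>7$, then some $C_t$ is superspecial.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:det}, the general $C_t$ has $a$-number $0$, while some $C_t$ has positive $a$-number. By Lemma~\ref{lem:parity}, the latter has $a$-number $4$.
\end{proof}

\section{A curve with complex multiplication by $\Q(\sqrt{-2})$ and $\Q(\sqrt{-10})$}\label{sec:40}

\subsection{A family with four elliptic quotients}
Given $e_1,e_2,e_3\in k$, put
\[
\psi(\lambda)=(\lambda-e_1)(\lambda-e_2)(\lambda-e_3)+1.
\]
Let $D\subset\PP^3$ be the intersection of the quadric and the cubic with affine equations
\begin{equation}\label{eq:D}
u_1^2+u_2^2+u_3^2=0,\qquad 2u_1u_2u_3+e_1u_1^2+e_2u_2^2+e_3u_3^2=1.
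\end{equation}

\begin{lemma}\label{lem:D}
Suppose that $\psi$ has distinct roots. Then $D$ is a smooth curve of genus $4$, and $H^0(D,\Omega^1)$ is spanned by pullbacks from the genus one curves
\[
E_0:y^2=\psi(\lambda),\qquad E_r:y^2=(e_r-\lambda)\psi(\lambda)\quad(r=1,2,3).
\]
\end{lemma}

\begin{proof}
The plane at infinity meets $D$ in six distinct points, so $D$ is a complete intersection and is smooth at those points. At an affine singular point the two gradients are proportional. This gives $\nu\in k$ with $u_1u_2u_3=(\nu-e_r)u_r^2$ for each $r$. Summing over $r$ and using \eqref{eq:D}, we find $u_1u_2u_3=-1$, and hence $u_r^2=-1/(\nu-e_r)$. The product of these three equations gives $\psi(\nu)=0$, and their sum gives $\psi'(\nu)=0$. This is excluded, so $D$ is smooth of genus $4$.

Put $d=e_2-e_3$ and $w_1=u_1(u_2^2-u_3^2)-d\,u_2u_3$, and define $w_2,w_3$ by cyclic permutation of the indices. Up to a factor $4$, these are the $2\times2$ minors of the Jacobian matrix of \eqref{eq:D}. By adjunction,
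\[
\omega=\frac{\mathrm du_1}{w_1}=\frac{\mathrm du_2}{w_2}=\frac{\mathrm du_3}{w_3}
\]
and $u_1\omega,u_2\omega,u_3\omega$ form a basis of $H^0(D,\Omega^1)$.

On $D$ we have
\[
(e_1-e_2)u_1^2-1=d\,u_3^2-2u_1u_2u_3,\qquad (e_1-e_3)u_1^2-1=-d\,u_2^2-2u_1u_2u_3.
\]
Subtracting the product of these from $u_1^6=u_1^2(u_2^2+u_3^2)^2$ gives
\[
u_1^6\,\psi(e_1-u_1^{-2})=w_1^2.
\]
Take $\lambda=e_1-u_1^{-2}$. Then $y=w_1/u_1^3$ defines a map to $E_0$, and $y=w_1/u_1^4$ defines a map to $E_1$. They pull $\mathrm d\lambda/y$ back to $2\omega$ and $2u_1\omega$ respectively. By symmetry, $u_2\omega$ and $u_3\omega$ come from $E_2$ and $E_3$.
\end{proof}

\subsection{The special member}
We now take $e_1=0$ and $e_2,e_3=(5\pm3\sqrt5)/2$. These are the roots of $\lambda^3-5\lambda^2-5\lambda$, so
\[
\psi(\lambda)=(\lambda+1)(\lambda^2-6\lambda+1).
\]
This polynomial has distinct roots in every odd characteristic.

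\begin{proposition}\label{prop:40}
If $p$ is inert in $\Q(\sqrt{-2})$ and in $\Q(\sqrt{-10})$, then this curve $D$ is superspecial.
\end{proposition}

\begin{proof}
The curve $y^2=X(AX^2+BX+8)$ has $j$-invariant $256(\kappa-3)^3/(\kappa-4)$, where $\kappa=B^2/(8A)$. For $E_0$, the substitution $\lambda=X-1$ gives $A=1$, $B=-8$ and $\kappa=8$.

For $E_r$, write $e=e_r$ and substitute $\lambda=(eX+1)/(X-1)$. This gives $B=8(e-1)$ and $A=e^2-6e+1$. Since $\psi(e)=1$, we have $A=1/(e+1)$. Hence
\[
\kappa=8(e-1)^2(e+1)=8(2e+1)^2.
\]
So $\kappa=8$ for $E_1$, and $\kappa=72(9\pm4\sqrt5)$ for $E_2$ and $E_3$. The $j$-invariants are
\[
j(E_0)=j(E_1)=8000,\qquad j(E_2),\,j(E_3)=(390\pm162\sqrt5)^3.
\]
These are the reductions of the singular moduli of discriminants $-8$ and $-40$ \cite{Ber}. All four curves are supersingular by Deuring's criterion. Lemmas~\ref{lem:D} and~\ref{lem:pullback}(2) finish the proof.
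\end{proof}

\section{Gluing four elliptic curves along their $3$-torsion}\label{sec:35}

\subsection{The tetracode gluing}
The matrix
\[
W=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}
\]
satisfies $W^{\mathsf T}W=3$. Its columns span the \emph{tetracode} $T\subset\F_3^4$. This is a self-dual plane whose nonzero vectors each have exactly three nonzero coordinates.

Let $E_1,\dots,E_4$ be elliptic curves with symplectic level structures $E_r[3]\cong\F_3^2$, over an algebraically closed field of characteristic different from $3$. Then $G=T\otimes\F_3^2$ is a maximal isotropic subgroup of $\prod E_r[3]$. Three times the product polarization therefore descends to a principal polarization on
\[
A=(E_1\times\dots\times E_4)/G.
\]
We call $A$ the \emph{tetracode gluing} of the $E_r$.

\begin{lemma}\label{lem:indec}
If $A$ is decomposable as a polarized variety, then three of the curves $E_r$ are isomorphic.
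\end{lemma}

\begin{proof}
Let $\pi:\prod E_r\to A$ be the quotient map and $\pi^\dagger$ its adjoint, so that $\pi^\dagger\pi=3$ and $\pi\pi^\dagger=3$. A decomposition gives a self-adjoint idempotent $e\neq0,1$ of $A$. The matrix $M=\pi^\dagger e\pi$ has entries $M_{sr}\in\operatorname{Hom}(E_r,E_s)$. It is self-adjoint and satisfies $M^2=3M$. Its diagonal entries are thus integers $n_r$ with
\[
\sum_{s\neq r}\deg M_{sr}=n_r(3-n_r).
\]
Since $\pi M=3e\pi$, the matrix $M$ sends all $3$-torsion into $G$.

Suppose that some $n_r$ is $1$ or $2$. Then $M$ sends a nonzero point of $E_r[3]$ to a nonzero element of $G$, and such an element has at least three nonzero coordinates. So at least two of the $M_{sr}$ with $s\neq r$ are nonzero. The degrees add up to $2$, so these two maps are isomorphisms.

Otherwise $M=3e'$, where $e'$ is the projection onto a nonempty proper set of factors. From $e\pi=\pi e'$ we see that $e'$ and $1-e'$ preserve $G$. One of them projects onto at most two factors, and so must kill $G$. This is impossible, because $G$ surjects onto each $E_r[3]$.
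\end{proof}

\subsection{The Schottky relation}
We use two facts about the Schottky form $J$, a Siegel cusp form of degree $4$ and weight $8$. First, its zero locus is the closure of the Jacobian locus in $\mathcal A_4(\C)$ \cite{Igu,Fre}. Second, it satisfies Poincar\'e's asymptotic relation \cite{Poi,Igu}. Write
\[
x=Z_{12}Z_{34},\qquad y=Z_{13}Z_{24},\qquad z=Z_{14}Z_{23}.
\]
Then the expansion of $J(Z)$ in the off-diagonal entries of $Z$ begins in degree $8$, with a nonzero constant multiple of
\begin{equation}\label{eq:poincare}
\prod_r\eta(Z_{rr})^{24}\cdot\bigl((xy+yz+zx)^2-4xyz(x+y+z)\bigr).
\end{equation}

Fix a coordinate $h$ on the genus zero modular curve $X(3)$. For four points $h_1,\dots,h_4$ put
\[
P=(h_1-h_2)(h_3-h_4),\qquad Q=(h_1-h_3)(h_4-h_2),\qquad I=P^2+PQ+Q^2.
\]
We view $I$ as a section of $\mathcal O(2,2,2,2)$ on $(\PP^1)^4$, and call the points \emph{equianharmonic} if $I=0$. This condition does not depend on the coordinate. For distinct points, it says that the cross-ratio is a primitive sixth root of unity.

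\begin{theorem}\label{thm:schottky}
The tetracode gluing of four complex elliptic curves lies in the closure of the Jacobian locus if and only if their four moduli points on $X(3)$ are equianharmonic.
\end{theorem}

\begin{proof}
Write $E_r=\C/(\Z+\tau_r\Z)$, with its standard level structure. The lattice of the gluing is $L+\diag(\tau)L$, where $L=\frac13W\Z^4$. Its period matrix is
\[
Z(\tau)=\tfrac13W^{\mathsf T}\diag(\tau_1,\dots,\tau_4)W.
\]
The gluing depends only on the curves and their level structures, and $\pi$ identifies the determinants of the Hodge bundles. So $J(Z(\tau))$ has weight $8$ for $\Gamma(3)$ in each variable. It is a cusp form in each variable, since $|J|\det(\operatorname{Im}Z)^4$ is bounded and $\det\operatorname{Im}Z(\tau)=\prod\operatorname{Im}\tau_r$.

Forms of weight $1$ for $\Gamma(3)$ are the sections of a line bundle of degree $1$ on $X(3)$. The weight $4$ form $\eta^8$ has a simple zero at each of the four cusps. Therefore
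\[
J(Z(\tau))=\prod_r\eta(\tau_r)^8\cdot\Phi
\]
for a section $\Phi$ of $\mathcal O(4,4,4,4)$ on $X(3)^4$. We show that $\Phi$ is a nonzero multiple of $I^2$.

The off-diagonal entries of $Z(\tau)$ are given by
\begin{gather*}
3Z_{12}=\tau_3-\tau_4,\qquad 3Z_{13}=\tau_4-\tau_2,\qquad 3Z_{14}=\tau_2-\tau_3,\\
3Z_{34}=\tau_1-\tau_2,\qquad 3Z_{24}=\tau_1-\tau_3,\qquad 3Z_{23}=\tau_1-\tau_4.
\end{gather*}
They vanish when all the $\tau_r$ are equal. They also satisfy $x+y+z=0$, so the last factor of \eqref{eq:poincare} equals $(x^2+xy+y^2)^2$. Hence $\Phi$ vanishes to order at least $8$ along the small diagonal of $X(3)^4$.

Choose $h$ so that neither $0$ nor $\infty$ is a cusp, and write $\Phi$ as a polynomial of degree at most $4$ in each $h_r$. The vanishing at $(0,0,0,0)$ says that every monomial has total degree at least $8$. The vanishing at $(\infty,\infty,\infty,\infty)$ says that every monomial has total degree at most $8$. So $\Phi$ equals its degree $8$ Taylor term at the origin. The map $\tau\mapsto h$ is unramified, and thus \eqref{eq:poincare} identifies this term with a nonzero multiple of $I^2$.
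\end{proof}

\subsection{An equianharmonic quadruple of discriminant $-35$}
The map $X(3)\to X(1)$ is the tetrahedral covering. In Klein's coordinate $h$ it is given by $j=\gamma^3$, where
\[
\gamma=12\,\frac{h^4+2\sqrt{-3}\,h^2+1}{h^4-2\sqrt{-3}\,h^2+1}.
\]
Equivalently,
\[
\mu:=\frac{\gamma+12}{\gamma-12}=\frac{h^2+h^{-2}}{2\sqrt{-3}}.
\]
The singular moduli of discriminant $-35$ are the roots of $X^2+117964800X-5120^3$ \cite{Ber}. They are $\gamma^3$ and $\gamma'^3$, where
\[
\gamma=-240-112\sqrt5,\qquad\gamma'=-240+112\sqrt5.
\]

\begin{lemma}\label{lem:quadruple}
There is an equianharmonic quadruple on $X(3)$ with $j$-invariants $\gamma^3,\gamma^3,\gamma'^3,\gamma'^3$.
\end{lemma}

\begin{proof}
Choose points $h$ and $h'$ above $\gamma$ and $\gamma'$. From $\gamma+\gamma'=-480$ and $\gamma\gamma'=-5120$ we get $\mu+\mu'=-94/7$ and $\mu\mu'=-671/49$. Hence
\[
\mu^2+14\mu\mu'+\mu'^2=16.
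\]
With $\rho=(h/h')^2$ and $\rho'=(hh')^2$, it follows that
\[
(\rho+\rho^{-1}+14)(\rho'+\rho'^{-1}+14)=-12(\mu^2+14\mu\mu'+\mu'^2-16)=0.
\]
Replacing $h'$ by $1/h'$ does not change $\gamma'$, so we may assume that the first factor vanishes. Then
\[
I(h,-h,h',-h')=h^4+14h^2h'^2+h'^4=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:35}
If $p\neq23$ is an odd prime inert in $\Q(\sqrt{-35})$, then there is a superspecial curve of genus $4$ over $k$.
\end{proposition}

\begin{proof}
Let $A$ be the tetracode gluing of the quadruple in Lemma~\ref{lem:quadruple}. It lies in the closure of the Jacobian locus by Theorem~\ref{thm:schottky}, and it is indecomposable by Lemma~\ref{lem:indec}. It is therefore the Jacobian of a smooth curve $C$, which is defined over a number field. Enlarge this field so that the $E_r$ have good reduction and $C$ has stable reduction at a place above $p$.

An inert prime is not $3$, $5$ or $7$. In particular, the reduction $\overline A$ is the tetracode gluing of the reductions $\overline E_r$. These curves are supersingular. The isogeny $\prod\overline E_r\to\overline A$ has degree prime to $p$, so $a(\overline A)=4$.

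The difference
\[
\gamma'^3-\gamma^3=2^{16}\cdot5\cdot7\cdot23\,\sqrt5
\]
is a unit at $p$. Thus no three of the $\overline E_r$ are isomorphic, and $\overline A$ is indecomposable by Lemma~\ref{lem:indec}. The stable reduction of $C$ is of compact type, with polarized Jacobian $\overline A$. It must then be smooth, and it is superspecial.
\end{proof}

\section{A family of Mumford type}\label{sec:mumford}

Let $K=\Q(\zeta_9+\zeta_9^{-1})$. The main theorem of \cite{BHPS} gives a family of genus $4$ curves whose Jacobians form a Shimura family of Mumford type \cite{MumShimura}. It is attached to a quaternion algebra over $K$, and its base is the quotient of the upper half-plane by the triangle group $(2,3,9)$.

Passing to a suitable torsion-free subgroup of finite index, we get a smooth projective complex curve $S$ of genus $g_S\geq2$ and a principally polarized abelian scheme $\mathcal A\to S$. It has the following properties.
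\begin{enumerate}
\item[(a)] All but finitely many fibers are Jacobians of smooth curves of genus $4$.
\item[(b)] As a flat bundle, $H=V\otimes U$, where $V$ has rank $2$ and trivial determinant and $U$ has rank $4$. Moreover $\Fil=L\otimes U$ for a line subbundle $L\subset V$, and the Kodaira--Spencer map $L\to(V/L)\otimes\Omega^1_S$ is an isomorphism.
\item[(c)] Some fiber has complex multiplication by an octic field whose embeddings are indexed by the vertices of a cube. The CM type is a face of the cube. The Galois group acts by symmetries of the cube, and it permutes the three axes as it permutes the embeddings of $K$.
\end{enumerate}
Property (b) is part of Mumford's construction: $V$ is the uniformizing local system and $U$ is the tensor product of its two unitary conjugates. Property (c) is due to Noot \cite{Noot}; see also \cite[Section 2.2]{BHPS}.

\begin{proposition}\label{prop:mumford}
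For all but finitely many primes $p\equiv\pm1\pmod9$, there is a superspecial curve of genus $4$ over $k$.
\end{proposition}

\begin{proof}
Spread all the data out over a finitely generated subring of $\C$. For all but finitely many $p$, this ring maps to $k$. After base change, property (b) still holds, and the number of fibers that are not Jacobians of smooth curves is bounded independently of $p$.

We first look at the reduction of the fiber in (c). For large $p$, its de Rham cohomology is a sum of eight eigenlines indexed by the vertices of the cube. The subspace $\Fil$ corresponds to a face, and $N$ corresponds to the image of the opposite face under Frobenius. As $p\equiv\pm1\pmod9$ splits in $K$, Frobenius preserves each axis. These two faces are therefore equal or disjoint, and the fiber has $a$-number $4$ or $0$.

Now let $\Psi=\Psi_V\otimes1+1\otimes\Psi_U$ be the $p$-curvature, viewed locally as an endomorphism of $H$. By (b) and Section~\ref{sec:filtrations}, its kernel and image equal $N$ in every fiber. In particular $\Psi^2=0$. The operator $\Psi_V$ has trace zero, so its square is a scalar. The component of $\Psi^2$ in $\mathfrak{sl}(V)\otimes\operatorname{End}(U)$ is then $2\Psi_V\otimes\Psi_U$. Hence one of $\Psi_V$ and $\Psi_U$ vanishes identically.

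If $\Psi_V=0$, then $N=V\otimes N'$ with $N'$ of rank $2$, and every fiber has $a$-number $2$. We have just seen that this is false. So $\Psi_U=0$, and $N=N'\otimes U$ for the horizontal line subbundle $N'=\ker\Psi_V$ of $V$.

The fibers with $a$-number $4$ thus lie exactly over the zeros of the map $L\to V/N'$. These zeros are simple, because the derivative of the map at a zero is the Kodaira--Spencer map. By (b), we have $\deg L=g_S-1$ and $\deg U=0$. The isomorphism $H/N\cong F^*\Fil$ gives $\deg(V/N')=p\deg L$. There are therefore $(p-1)(g_S-1)$ superspecial fibers. For large $p$, one of them is the Jacobian of a smooth curve.
\end{proof}

\section{Existence of superspecial curves}\label{sec:main}

It remains to combine the congruence conditions found above.

\begin{theorem}\label{thm:main}
Let $p\geq5$ be a prime different from $7$.
\begin{enumerate}
\item If $p\not\equiv157,397,493,733\pmod{840}$, then there is a superspecial curve of genus $4$ in characteristic $p$.
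\item The same holds for all but finitely many $p\equiv\pm1\pmod9$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is Proposition~\ref{prop:mumford}. For part (1), Proposition~\ref{prop:Q8} covers $p\equiv\pm1\pmod8$, and Proposition~\ref{prop:herm} covers $p\equiv5,11,19\pmod{24}$. So let $p\equiv13\pmod{24}$. Then $p$ is inert in $\Q(\sqrt{-2})$.

If $p\equiv\pm1\pmod5$, then $p$ is also inert in $\Q(\sqrt{-10})$, and Proposition~\ref{prop:40} applies. Suppose instead that $p\equiv\pm2\pmod5$. If $p\equiv1,2,4\pmod7$, then
\[
\Bigl(\frac{-35}p\Bigr)=\Bigl(\frac p5\Bigr)\Bigl(\frac p7\Bigr)=-1,
\]
and Proposition~\ref{prop:35} applies. If $p\equiv6\pmod7$, then Proposition~\ref{prop:herm} applies.

We are left with $p\equiv13\pmod{24}$, $p\equiv\pm2\pmod5$ and $p\equiv3,5\pmod7$. These are the four classes in the statement.
\end{proof}

\begin{corollary}
The set of primes $p$ for which there is a superspecial curve of genus $4$ in characteristic $p$ has lower density at least $71/72$.
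\end{corollary}

\begin{proof}
The four excluded classes have density $4/192=1/48$. They consist of primes $p\equiv1\pmod3$, and one third of these primes satisfy $p\equiv1\pmod9$.
\end{proof}

\begin{remark}
By \cite{KHH,Oha}, any prime $p>7$ without a superspecial curve of genus $4$ exceeds $10^6$. Every prime in the four excluded classes is inert in $\Q(\sqrt{-d})$ for $d=2,5,6,7,15,21,70,210$. So a single complex curve of genus $4$, with Jacobian isogenous to a product of elliptic curves having complex multiplication by fields in this list, would answer Ekedahl's question in genus $4$ for all large $p$. We do not know of such a curve.
\end{remark}

\end{document}
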